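\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rolfsen}{Rolfsen's Problem}

\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\renewcommand{\:}{\colon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Topological isotopy does not imply PL isotopy in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 1974 problem of D. Rolfsen asks whether a homotopy through topological embeddings between two PL links can always be replaced
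by a PL one. We show that this fails in every ambient dimension above three. For $n\ge3$, \emph{every} PL link of two or more
$n$-spheres in $S^{n+2}$ is topologically isotopic to infinitely many PL links, no two of which are PL isotopic.
There are also infinite families of this kind among links of surfaces in $S^4$.

The problem remains open in $S^3$, but we obtain two results that apply there. First, Betti numbers with coefficients in rank one
local systems are invariants of topological isotopy, provided that the monodromy avoids the roots of knot polynomials.
Second, integer invariants of a given colored type form a finitely generated group on each link homotopy class.
This disproves a 1997 conjecture of Kirk and Livingston.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two kinds of isotopy}
The following question goes back to a 1974 paper of D.~Rolfsen \cite{Ro2}.

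\begin{rolfsen}
Suppose that two PL links are isotopic, that is, homotopic through topological embeddings. Must they be PL isotopic?
\end{rolfsen}

It is usually read as a question about links in $S^3$. In this form it was studied by S.~Melikhov \cite{Me}, who showed that
the answer is affirmative if finite type invariants separate links.
But the question makes sense in all dimensions. Rolfsen developed the theory of PL isotopy for links of $n$-spheres in $S^{n+2}$
with arbitrary $n$ \cite{Ro1}, \cite{Ro3}, and V.~Kobel'skii classified odd-dimensional simple links up to PL isotopy in
high dimensions \cite{Ko}.
In codimension three and higher, topological isotopy does imply PL isotopy, by the approximation theorems of Chernavsky, Miller and
Edwards (see \cite{Ed}, \cite[Chapter 5]{DV}).
We know of no earlier counterexample in codimension two. It turns out that in high dimensions every link is part of one.

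\begin{mainthm}\label{A}
Let $n\ge3$, and let $L$ be a PL link of at least two $n$-spheres in $S^{n+2}$.
Then there exist PL links $L=L_0,L_1,L_2,\dots$, all isotopic to $L$, no two of which are PL isotopic.
They are locally flat if $L$ is.
\end{mainthm}

For instance, there are locally flat links that can be untied by an isotopy but not by a PL isotopy.
Two components are needed, since all PL knots are PL isotopic by coning.
Our isotopy from $L_k$ to $L_{k+1}$ is tame at all instants but one, and at that instant it is locally tame at all points but one.

In dimension four we have to allow components of higher genus.

\begin{mainthm}\label{B}
Some closed oriented surface with two components has infinitely many locally flat PL embeddings in $S^4$ which are all
isotopic, but no two of which are PL isotopic.
\end{mainthm}

Here is the idea. Call a subgroup of the link group \emph{knot-like} if it is the normal closure, within itself, of one meridian.
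We show that a PL isotopy affects the link group only through knot-like subgroups, whatever singularities it passes through.
A topological isotopy can do more. Suppose that $H_1\supset H_2\supset\dots$ are finitely presented subgroups, and that each $H_{j+1}$
lies in the normal closure of one meridian in $H_j$. Under suitable conditions the whole chain can be shrunk to a single point
of the link. We construct such a chain whose intersection is large, in a group which has no non-cyclic knot-like subgroups at all.

Nested neighborhoods of this kind are familiar from Milnor's wild link \cite{Mi} and from the $n$-quasi-isotopy of Melikhov and
Repov\v s \cite{MR}, where iterated normal closures of meridians also appear. We kill a perfect subgroup by a form of Kervaire's
plus construction \cite{Ke}. A different link between that construction and wild embeddings was found by Daverman and Tinsley \cite{DT}.

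\subsection{The classical dimension}
We do not solve Rolfsen's Problem in $S^3$, nor for links of $2$-spheres in $S^4$.
Theorem \ref{A} shows that an affirmative solution would have to use something special to low dimensions.
We do, however, obtain two results that apply in $S^3$.

Rolfsen proved that Alexander modules become invariants of PL isotopy once the contributions of local knots are localized away \cite{Ro3}.
For topological isotopy in $S^3$, the corresponding statement about the Alexander polynomial follows from \cite{Me}.
The next theorem also covers the zero sets of the higher Alexander ideals, which we do not know how to extract from finite type invariants.
Given a field $k$ and $\omega=(\omega_1,\dots,\omega_m)\in(k\but 0)^m$, let $k_\omega$ be the rank one local system on the complement of an
$m$-component link with monodromy $\omega_i$ around the $i$th component.

\begin{mainthm}\label{C}
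Suppose that no $\omega_i$ is a root of a polynomial $f\in\Z[t]$ with $f(1)=1$.
Then for all $n\ge1$ and all $q$, the number $\dim H_q(S^{n+2}\but L;\,k_\omega)$ is the same for isotopic PL links $L$.
\end{mainthm}

An invariant of links in $S^3$ is of \emph{colored type $k$} if its Vassiliev extension vanishes on every singular link that has
$k+1$ double points, each of them a self-intersection of a component.
Kirk and Livingston \cite[p.~1333]{KL} conjectured that integer invariants of colored type $2$ form a group of infinite rank on
two-component links of linking number $0$ (see also \cite[\S1.2]{Me}). These links form a single link homotopy class, so the conjecture
is refuted by the following theorem.

\begin{mainthm}\label{D}
For every $k$ and every link homotopy class of links in $S^3$, the group of $\Z$-valued invariants of colored type $k$ on this class
is finitely generated.
\end{mainthm}

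The proof is short, and rests on results of Habiro \cite{Ha} and of Fleming and Yasuhara \cite{FY}.
It also settles one of the five conjectures which, together with an affirmative answer to Rolfsen's Problem, are shown in \cite[\S1.3]{Me}
to be equivalent to the separation of links by finite type invariants. See Corollary \ref{colored}.

\subsection{Organization of material}
\begin{itemize}
\item \S\ref{basic} contains definitions and the lemma which produces all our isotopies.
\item The invariant of PL isotopy is constructed in \S\ref{invariant}, and \S\ref{group} contains the group theory.
\item Theorems \ref{A} and \ref{B} are proved in \S\ref{proofA} and \S\ref{proofB}, using \S\S\ref{basic}--\ref{group}.
\item Theorems \ref{C} and \ref{D} are proved in \S\ref{proofC} and \S\ref{proofD}, which can be read independently.
\end{itemize}

\section{Basic notions}\label{basic}

Throughout, $d=n+2$ and $I=[0,1]$. A \emph{link} is a topological embedding $L\:M\to S^d$ of a closed oriented PL $n$-manifold.
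We also write $L$ for its image. PL links need not be locally flat.
The \emph{track} of an isotopy $L_t$ is the embedding $(p,t)\mapsto(L_t(p),t)$ of $M\x I$ in $S^d\x I$, or its image.
The isotopy is \emph{PL} if its track is PL.
A link is \emph{tame} if some homeomorphism of $S^d$ takes it to a PL link.
We regard a PL link in any oriented PL $d$-sphere as a link in $S^d$; as such it is well defined up to PL ambient isotopy.

Let $K$ be a connected oriented PL manifold, properly PL embedded with codimension two in a connected oriented PL manifold $W$.
The points where $K$ is not locally flat have codimension at least two in $K$.
A \emph{meridian} is an element of $\pi_1(W\but K)$ freely represented by the boundary of a small, positively oriented disk transverse
to $K$ at a locally flat point. The meridians of $K$ form a conjugacy class. By general position they generate the kernel of
$\pi_1(W\but K)\to\pi_1(W)$.

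A subset of $S^d$ is \emph{cellular} if it is the intersection of topological $d$-balls $B_j$ with $B_{j+1}\subset\Int B_j$.

\begin{lemma}\label{shrink}
Let $d\ge4$, let $L,L'\:M\to S^d$ be PL links, and let $C,C'\subset S^d$ be compact sets with $L^{-1}(C)=(L')^{-1}(C')=\{p\}$.
Suppose that $C$ is cellular and that there is an orientation-preserving homeomorphism $c\:S^d\but C\to S^d\but C'$ such that
$cL=L'$ on $M\but\{p\}$. Then $L$ and $L'$ are isotopic.
\end{lemma}

\begin{proof}
Write $C=\bigcap B_j$ as above. For $j=1,2,\dots$, shrink the current image of $B_{j+1}$ to diameter less than $1/j$ by an ambient isotopy
supported in the current image of $B_j$.
In the limit we get a homotopy $h_t\:S^d\to S^d$ starting at the identity. Here $h_t$ is a homeomorphism for $t<1$, and $h_1$ induces
a homeomorphism $S^d/C\to S^d$. Since $L$ meets $C$ in one point, $h_tL$ is an isotopy.

In particular $S^d\but C'\cong S^d\but C\cong\R^d$. So $C'$ is cellular by the generalized Schoenflies theorem \cite{Br}, and we
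have a similar homotopy $h'_t$ for $C'$.
Now $c$ induces an orientation-preserving homeomorphism $\psi$ of $S^d$ with $h_1L=\psi h'_1L'$.
Thus $L$ is isotopic to $\psi L'$. Finally, $\psi$ is isotopic to the identity by the stable homeomorphism theorem \cite{Ki}, \cite{Qu}.
\end{proof}

The only link in this isotopy that can be wild is $h_1L$, and it is locally tame away from $p$.

\section{The knot-free quotient}\label{invariant}

A \emph{marked group} is a group together with a conjugation-invariant set of elements, called meridians.
Its quotients are marked by the images of the meridians.
A subgroup $H$ is \emph{knot-like} if it contains a meridian $\mu$ whose normal closure in $H$ is $H$.
A marked group is \emph{knot-free} if all its knot-like subgroups are abelian, and hence of the form $\langle\mu\rangle$.
For example, residually nilpotent groups are knot-free, because a nilpotent group with cyclic abelianization is cyclic.

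Let $\kappa G$ be the quotient of a marked group $G$ by the intersection of all normal subgroups with knot-free quotient.
A knot-like subgroup of $\kappa G$ has abelian image in each of these quotients, so it is abelian.
Thus $\kappa G$ is the largest knot-free quotient of $G$.

\begin{theorem}\label{PL}
If $L$ and $L'$ are PL isotopic, then $\kappa\pi_1(S^d\but L)\cong\kappa\pi_1(S^d\but L')$.
\end{theorem}

\begin{proof}
Let $T$ be the track of a PL isotopy $L_t$, and let $X_t=S^d\but L_t$.
Triangulate $S^d\x I$ and $I$ so that $T$ is a subcomplex and the projection to $I$ is simplicial.
Let $a$ and $b$ be adjacent vertices of $I$, in either order, and let $X=\big(S^d\x[a,b)\big)\but T$.
This is a manifold with boundary $X_a$. Its interior is homeomorphic to $X_t\x(a,b)$, where $t=\frac{a+b}2$.
So $\pi_1(X_t)\cong\pi_1(X)$ as marked groups, and it suffices to compare $\pi_1(X_a)$ with $\pi_1(X)$.

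For a simplex $\sigma$ at level $a$, let $O_\sigma$ be its open star in $S^d\x[a,b]$.
The sets $O_v\but T$, where $v$ is a vertex at level $a$, cover $X$. Their nonempty intersections are the sets $O_\sigma\but T$.
Consider the inclusion
\[O_\sigma\cap X_a\subset O_\sigma\but T.\tag{$*$}\]
If $\sigma\not\subset T$, both sides are contractible.
If $\sigma\subset T$, each side is the complement of a connected codimension two submanifold in a contractible manifold.
So it is connected, its fundamental group is normally generated by any one meridian, and its first homology is $\Z$ (by linking numbers).
A meridian of $L_a$ is also a meridian of $T$, because the link of an $n$-simplex of $L_a$ in $S^d\x[a,b]$ is a disk meeting $T$ in one
interior point. In both cases, therefore, $(*)$ induces an isomorphism on $H_1$.

For any discrete group $W$, it follows that restriction along $(*)$ is an equivalence between the categories of principal
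$W$-bundles with abelian holonomy.
By gluing, restriction from $X$ to $X_a$ is an equivalence between the categories of principal $W$-bundles whose holonomy is abelian on each
member of the cover.
Hence $\pi_1(X_a)\to\pi_1(X)$ becomes an isomorphism of marked groups once we kill, on each side, the commutator subgroups of the
fundamental groups of the members of the cover.
The images of these fundamental groups are trivial or knot-like, so doing this does not change $\kappa$.
\end{proof}

\section{A self-similar group}\label{group}

Let $A$ be the binary icosahedral group. It has order $120$, and $H_1(A)=H_2(A)=0$.
Let $Q=(A\x A)\rtimes\langle\tau\rangle$, where the involution $\tau$ interchanges the factors.
The normal closure of $\tau$ contains every $(a,a^{-1})$, hence every $([a,b],1)$, and so it is the whole of $Q$.

Let $\tau_1=\tau,\tau_2,\dots,\tau_r$ be the conjugates of $\tau$. Let $\Phi$ be the free group on $x_1,\dots,x_r$, and define an epimorphism
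$\theta\:\Phi\to Q$ by $\theta(x_i)=\tau_i$.
Let $U=\theta^{-1}(A\x A)$, a free group of finite rank, and let $\alpha\:U\to A$ be the first coordinate of $\theta|_U$.
For any group $\Gamma$ containing $\Phi$, put
\[\Gamma^\sharp=\big\langle\,\Gamma,A\ \big|\ uau^{-1}=\alpha(u)a\alpha(u)^{-1}\text{ for }u\in U,\ a\in A\,\big\rangle=\Gamma*_U(U\x A),\]
where $U$ is embedded in $U\x A$ by $u\mapsto(u,\alpha(u))$.
If $\Gamma$ is marked, we mark $\Gamma^\sharp$ by the conjugates of the meridians of $\Gamma$.

\begin{lemma}\label{sharp}
(a) The subgroup $\Gamma$ normally generates $\Gamma^\sharp$, and its inclusion induces isomorphisms on $H_1$ and $H_2$.

(b) $\Gamma^\sharp=P\rtimes\Gamma$, where $P$ is the free product of the groups $gAg^{-1}$ over all $gU\in\Gamma/U$.

(c) There is an endomorphism $\phi$ of $\Phi^\sharp$ which fixes $x_1$ and every element of $A$, and sends each $x_i$ to a conjugate of $x_1$.
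\end{lemma}

\begin{proof}
(a) Since $\alpha$ is onto, killing $\Gamma$ leaves $A/[A,A]=1$. The rest follows from the Mayer--Vietoris sequence, since
$U\to U\x A$ induces isomorphisms on $H_1$ and $H_2$.

(b) The action of $U$ on $A$ induces an action of $\Gamma$ on a free product of copies of $A$ indexed by $\Gamma/U$.
The resulting semidirect product has the displayed presentation.

(c) Choose $w_i\in\Phi$ with $\theta(w_ix_1w_i^{-1})=\tau_i$ and $w_1=1$, and set $\phi(x_i)=w_ix_1w_i^{-1}$.
Then $\theta\phi=\theta$, so $\phi(U)\subset U$ and $\alpha\phi=\alpha$. Hence $\phi$ extends by the identity on $A$.
\end{proof}

The chain mentioned in the introduction is $H_j=\phi^j(\Phi^\sharp)$.

Let $F$ be the free group on $\mu_1,\dots,\mu_m$, where $m\ge2$. From now on we identify $\Phi$ with a subgroup of $F$ by
$x_i=\mu_2^i\mu_1\mu_2^{-i}$. Groups containing $F$ are marked by the conjugates of $\mu_1,\dots,\mu_m$.
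We write $\gamma_c$ for the terms of the lower central series.

\begin{lemma}\label{free}
Let $\Pi\supset F$ be a residually nilpotent group such that $F/\gamma_cF\to\Pi/\gamma_c\Pi$ is an isomorphism for all $c$.
Then $\Pi^\sharp$ is knot-free.
\end{lemma}

We will use the following observation.

\begin{lemma}\label{tree}
Suppose that a group $H$, normally generated by $\mu$, acts on a tree without inversions and with trivial edge stabilizers.
If $\mu$ fixes a vertex, then $H$ fixes that vertex.
\end{lemma}

\begin{proof}
The stabilizer of the vertex is a free factor of $H$. The complementary factor is a quotient of $H$ in which $\mu$ dies, so it is trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{free}]
Let $H\subset\Pi^\sharp$ be normally generated by a meridian $\mu$. After conjugating, we may assume that $\mu$ is one of $\mu_1,\dots,\mu_m$.
As $\Pi$ is knot-free, $H\subset P\rtimes\langle\mu\rangle$, where $P$ is as in Lemma \ref{sharp}(b).

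The element $\mu$ permutes the free factors $gAg^{-1}$ of $P$. We claim that each finite orbit has length $2$ and that $\mu^2$
centralizes the factors in it.
Indeed, suppose that $u=g^{-1}\mu^kg$ lies in $U$ for some $g\in\Pi$ and $k>0$. Abelianizing, we see that $\mu=\mu_1$.
The elements $u$ and $\mu^k$ of $F$ are conjugate in all its nilpotent quotients, hence in $F$ (see \cite[Proposition I.4.8]{LS}).
The normal closure $F'$ of $\mu$ in $F$ is freely generated by the elements $v\mu v^{-1}$ with $v\in\langle\mu_2,\dots,\mu_m\rangle$,
and these include $x_1,\dots,x_r$. So $u$ is conjugate in $F'$ to the $k$th power of one of these generators.
Apply the retraction $F'\to\Phi$ which kills the generators other than $x_1,\dots,x_r$. It gives $u=wx_i^kw^{-1}$ for some $w\in\Phi$ and some $i$.
Roots are unique in $\Pi$, since $\Pi$ is residually torsion-free nilpotent. Hence $g^{-1}\mu g=wx_iw^{-1}$.
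This element is not in $U$, and its square lies in $\ker\theta$. The claim follows.

Let $P_0$ be the free product of the factors in finite orbits, and $B$ the free product of one factor from each infinite orbit.
Then $P\rtimes\langle\mu\rangle=(P_0\rtimes\langle\mu\rangle)*B$, so $H\subset P_0\rtimes\langle\mu\rangle$ by Lemma \ref{tree}.
In the latter group $\mu^2$ is central. The quotient by $\langle\mu^2\rangle$ is $\Z/2*B_0$, where $\Z/2$ is generated by $\mu$ and $B_0$ is
the free product of one factor from each finite orbit.
By Lemma \ref{tree} again, the image of $H$ lies in $\Z/2$. Thus $H=\langle\mu\rangle$.
\end{proof}

Now let $\Gamma$ be the group of a PL link of $m\ge2$ spheres of dimension $n\ge2$. Choose one meridian $\mu_i$ of each component.
By Alexander duality these form a basis of $H_1(\Gamma)$, and $H_2(\Gamma)=0$.
By Stallings' theorem \cite{St1}, $F/\gamma_cF\to\Gamma/\gamma_c\Gamma$ is an isomorphism for all $c$.
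So $F$ embeds in $\Gamma$, and $\Pi=\Gamma/\bigcap_c\gamma_c\Gamma$ satisfies the hypothesis of Lemma \ref{free}.

The next lemma is trivial for the unlink. Its proof is a variant of the degree argument of Gerstenhaber and Rothaus \cite{GR}
(compare \cite{Ag}).

\begin{lemma}\label{unitary}
Every unitary representation $F\to\mathrm U(N)$ extends to $\Pi$.
\end{lemma}

\begin{proof}
The group $\Pi$ is generated by $\mu_1,\dots,\mu_m$ and finitely many further meridians $g_1,\dots,g_s$.
Write $g_j=v_j\mu_{i(j)}v_j^{-1}$, where $v_j$ is a word in all these generators.
Regard these $s$ relations as equations for $g\in\mathrm U(N)^s$, with $(\mu_1,\dots,\mu_m)$ replaced by a parameter $X\in\mathrm U(N)^m$.
For $X=1$ the right hand sides are constant. So by the implicit function theorem there is a unique solution $g(X)$ near $1$ for
each $X$ near $1$, and it is real analytic in $X$.

The $c$-jets of analytic germs $(\mathrm U(N)^m,1)\to(\mathrm U(N),1)$ form a nilpotent group under pointwise multiplication.
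So the homomorphism from $F$ to this group which sends the $\mu_i$ to the coordinate maps extends to $\Pi$.
The images of the $g_j$ solve the equations to order $c$, and hence they are the jets of the $g_j(X)$.
Thus any word that is trivial in $\Pi$, when evaluated at $(X,g(X))$, has trivial jets of all orders. By analyticity it equals $1$.

It follows that the restriction map $p\:\Hom(\Pi,\mathrm U(N))\to\mathrm U(N)^m$ is a local homeomorphism at the trivial representation.
Also, the trivial representation is the only point of $p^{-1}(1)$, since $F$ normally generates $\Pi$.
Let $Z$ be the real Zariski closure of a small semialgebraic neighborhood of this point in $\Hom(\Pi,\mathrm U(N))$.
Then $Z$ is a compact real algebraic set of dimension $mN^2$, so it has a fundamental class modulo $2$ \cite[\S11.3]{BCR}.
Computing over $1$, we find that $p|_Z$ has degree one modulo $2$. Hence $p$ is onto.
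\end{proof}

\begin{proposition}\label{count}
For every finite group $W$ we have $|\Hom(\kappa\Gamma^\sharp,W)|\ge|\Hom(\kappa\Gamma,W)|$, and the inequality is strict for some $W$.
\end{proposition}

\begin{proof}
The retraction $\Gamma^\sharp\to\Gamma$ that kills $A$ induces an epimorphism $\kappa\Gamma^\sharp\to\kappa\Gamma$. This gives the inequality.
By Lemma \ref{free}, $\Pi^\sharp$ is a quotient of $\kappa\Gamma^\sharp$. So it suffices to find a finite quotient of $\Pi^\sharp$ in which
$A$ survives. Finitely generated linear groups are residually finite, so a unitary representation will do.

Let $\rho_0$ be the regular representation of $Q$.
By M. Hall's theorem, $\Phi$ is a free factor of a subgroup of finite index in $F$ (see \cite[\S I.3]{LS}).
Extend $\rho_0\theta$ to this subgroup, induce up to $F$, and extend to $\Pi$ by Lemma \ref{unitary}.
The restriction of the resulting representation to $\Phi$ has the form $\rho_0\theta\oplus\rho_1$.
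Let $a\in A$ act as $\rho_0(a,1)\oplus\mathrm{id}$. Then the defining relations of $\Pi^\sharp$ hold, and $A$ acts faithfully.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

\begin{proposition}\label{step}
Let $L$ be as in Theorem \ref{A}, with group $\Gamma$. Then $L$ is isotopic to a PL link $L^\sharp$ with marked group $\Gamma^\sharp$,
which is locally flat if $L$ is.
\end{proposition}

Theorem \ref{A} follows by setting $L_0=L$ and $L_{k+1}=L_k^\sharp$.
Indeed, by Proposition \ref{count} the number $|\Hom(\kappa\pi_1(S^d\but L_k),W)|$ is nondecreasing in $k$ for every finite $W$,
and at each step it increases for some $W$. So the groups $\kappa\pi_1(S^d\but L_k)$ are pairwise non-isomorphic, and Theorem \ref{PL} applies.

In the proof of Proposition \ref{step} we have $d\ge5$. We repeatedly use that removing a subpolyhedron of codimension at least three
from a manifold does not change its fundamental group.

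\begin{proof}[Step I (the link $L^\sharp$)]
Let $\Sigma$ be the Poincar\'e homology sphere with an open ball removed. It collapses to an acyclic $2$-polyhedron $Y$ with $\pi_1(Y)=A$.
Let $\Theta$ be a compact planar surface with $\pi_1(\Theta)=U$, and let
\[E=\Theta\x\Sigma\x I^{d-4}.\]
This $(d+1)$-manifold has a $3$-dimensional spine, so $\pi_1(\partial E)=\pi_1(E)=U\x A$.

Fix a basis $u_1,\dots,u_l$ of $U$. Let $V\subset\partial E$ be a regular neighborhood of a wedge of circles representing the elements
$(u_j,\alpha(u_j))$, and let $V'=\partial E\but\Int V$.
Since $V$ is an orientable $1$-handlebody, we can identify it with a regular neighborhood in $S^d\but L$ of a wedge of circles representing
the elements $u_j\in\Gamma$, matching the circles. Put
\[S'=(S^d\but\Int V)\cup_{\partial V}V'.\]
The inclusion $V\subset E$ is a homology equivalence. So $S'$ bounds the acyclic manifold $B^{d+1}\cup_VE$, and is a homology sphere.
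By van Kampen's theorem, $\pi_1(S'\but L)=\Gamma*_U(U\x A)=\Gamma^\sharp$.
This group is normally generated by meridians, by Lemma \ref{sharp}(a). So $S'$ is simply connected, and is therefore a PL $d$-sphere.
We define $L^\sharp$ to be $L$, regarded as a link in $S'$.
\end{proof}

\begin{proof}[Step II (recovering $L$)]
By general position, embed $Y$ in $\Int V'$ so as to induce the inclusion of $A$ in $\pi_1(V')=U\x A$.
Let $N\subset\Int V'$ be a regular neighborhood of $Y$.
Let $\Omega$ be a $(d+1)$-ball whose boundary is a second copy of $S'$, and let $\Delta=\partial\Omega\but\Int N$. Note that $\Delta$ is simply connected.
We claim that
\[S^+=(S'\but\Int N)\cup_{\partial N}\Delta\]
is PL homeomorphic to $S^d$ by a homeomorphism which is the identity on $S^d\but\Int V$, and in particular on $L$.

Let $E^+=E\cup_N\Omega$. Its boundary is $V\cup V^+$, where $V^+=(V'\but\Int N)\cup\Delta$.
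Since $\pi_1(\partial N)=\pi_1(N)=A$, van Kampen's theorem shows that $\pi_1(E^+)=U$ and that the inclusions of $V$ and $V^+$ induce
isomorphisms on $\pi_1$.
The composition $V\subset E\to\Theta$ is a homotopy equivalence, and the projection $E\to\Theta$ has acyclic fiber.
Hence $H_*(E,V;\,\Z U)=0$. Also $H_*(E^+,E;\,\Z U)=H_*(\Omega,N)\otimes\Z U=0$.
Thus $V\subset E^+$ is a homotopy equivalence, and by Poincar\'e duality so is $V^+\subset E^+$.

So $E^+$ is an $h$-cobordism relative to the boundary, of dimension $d+1\ge6$. The Whitehead group of the free group $U$ is trivial \cite{St2}.
By the $s$-cobordism theorem (see \cite[Chapter 6]{RS}), $V^+$ is PL homeomorphic to $V$ relative to the boundary. This proves the claim.
\end{proof}

\begin{proof}[Step III (a null-homotopic self-map)]
Attach finitely many $2$-cells to the wedge of $Y$ and $r$ circles $x_1,\dots,x_r$ so as to get a polyhedron $Z^\circ$ with
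$\pi_1(Z^\circ)=\Phi^\sharp$. Let $Z$ be obtained from $Z^\circ$ by attaching a disk $D_i$ along each $x_i$, and let $o_i$ be the center of $D_i$.
By Lemma \ref{sharp}(a), $Z$ is simply connected, the $x_i$ form a basis of $H_1(Z^\circ)$, and $H_2(\Phi^\sharp)=0$.
Hence $H_2(Z)=H_2(Z^\circ)$, and the Hurewicz map $\pi_2(Z^\circ)\to H_2(Z^\circ)$ is onto.

Realize the endomorphism $\phi$ of Lemma \ref{sharp}(c) by a map $f\:Z^\circ\to Z^\circ$ that is the identity on $Y$.
We can arrange that $f_*=0$ on $H_2(Z^\circ)$.
Indeed, $H_2(Z^\circ)=H_2(Z^\circ,Y)$ is a direct summand of the free cellular chain group $C_2(Z^\circ,Y)$.
So $f_*$ extends to a homomorphism $C_2(Z^\circ,Y)\to H_2(Z^\circ)$, which lifts to $\pi_2(Z^\circ)$.
It remains to alter $f$ on each $2$-cell outside $Y$ by subtracting the corresponding sphere.

Since $\phi(x_i)$ is conjugate to $x_1$, we can extend $f$ to a PL map $f\:Z\to Z$ with two properties: a small disk about each $o_i$ goes
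homeomorphically onto a small disk about $o_1$, with $f(o_i)=o_1$; and no other point goes to any of $o_1,\dots,o_r$.
Now $Z$ is homotopy equivalent to a wedge of $2$-spheres and $f_*=0$ on $H_2(Z)$. So $f$ is null-homotopic.
\end{proof}

\begin{proof}[Step IV (the isotopy)]
Call a PL embedding $e\:Z\to S'$ \emph{good} if it extends the embedding of $Y$ chosen in Step II, and meets $L$ exactly in the points
$e(o_i)$, transversely and at locally flat points.
A good embedding $e_0$ exists. Indeed, the inclusion $\Phi^\sharp\to\Gamma^\sharp$ is induced by a map $Z^\circ\to S'\but L$ extending the
embedding of $Y$. Each $x_i$ is a meridian, so this map extends over $D_i$ with one transverse intersection with $L$.
General position then makes the map an embedding, since $d\ge5$.

Let $R_0$ be a regular neighborhood of $e_0(Z)$. Suppose that we have a good embedding $e_j$ and a regular neighborhood $R_j$ of $e_j(Z)$.
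Perturb $e_jf$ so that the small disks about $o_1,\dots,o_r$ go to $r$ disjoint parallel disks transverse to $L$ near $e_j(o_1)$.
Then put the map in general position, keeping it fixed on $Y$ and on these disks.
If the perturbations are small enough, we get a good embedding $e_{j+1}\:Z\to\Int R_j$ that is homotopic to $e_jf$ in $R_j$.
We may also assume that $e_{j+1}(Z)$ has a regular neighborhood $R_{j+1}\subset\Int R_j$ such that $R_{j+1}\cap L$ has diameter less than $2^{-j}$.

The compact set $C=\bigcap R_j$ contains $Y$ and meets $L$ in exactly one point.
It is cell-like, since each inclusion $R_{j+1}\subset R_j$ is null-homotopic by Step III.
McMillan's criterion (see \cite{Mc}, \cite[\S3.2]{DV}) says that a cell-like set $C$ in a PL manifold of dimension at least five is cellular
provided that each neighborhood $O$ of $C$ contains a neighborhood $O'$ such that all loops in $O'\but C$ are null-homotopic in $O\but C$.
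In our case, any loop in $\Int R_j\but C$ lies in $\Int R_j\but R_k$ for some $k>j$.
The latter set is homeomorphic to $\Int R_j\but e_k(Z)$, which is simply connected because $R_j$ is. Hence $C$ is cellular.

There is a homeomorphism $c\:S'\but Y\to S'\but N=S^+\but\Delta$ which is the identity outside $V'$.
Let $C^+=S^+\but c(S'\but C)$. By Lemma \ref{shrink}, applied to $C$ and $C^+$, the link $L$ in $S'$ is isotopic to the link $L$ in $S^+$.
The former is $L^\sharp$, and by Step II the latter is the original link.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{proofB}

In this section we work with smooth surfaces in $4$-manifolds, which can be triangulated at the end.
The $2$-polyhedra of \S\ref{proofA} can no longer be embedded by general position. The following lemma replaces them.

\begin{lemma}\label{engulf}
Let $L$ be a properly embedded oriented surface in a connected oriented $4$-manifold $W$ without boundary, and let $O$ be a nonempty open
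subset of a component $K$ of $L$. Suppose that $\psi\:\Phi^\sharp\to\pi_1(W\but L)$ sends $x_1,\dots,x_r$ to meridians of $K$.
Then there is a $4$-ball $B\subset W$ with $B\cap L\subset O$ such that $\psi$ lifts to a homomorphism
$\Phi^\sharp\to\pi_1(\Int B\but L)$ sending $x_1,\dots,x_r$ to meridians.
\end{lemma}

\begin{proof}
By Lemma \ref{sharp}(a), $\Phi^\sharp$ has a presentation $\langle x_1,\dots,x_s\mid\rho_1,\dots,\rho_q\rangle$ in which each of
$x_{r+1},\dots,x_s$ is conjugate to one of $x_1,\dots,x_r$.
The group
\[\tilde\Phi=\big\langle x_1,\dots,x_s\ \big|\ [x_i,\rho_k]=1\text{ for all }i,k\big\rangle\]
is a central extension of $\Phi^\sharp$.
We know that $H_2(\Phi^\sharp)=0$ and that $x_1,\dots,x_r$ form a basis of $H_1(\Phi^\sharp)$. So the extension has a splitting which sends
$x_i$ to $x_i$ for $i\le r$. It therefore suffices to lift the composition $\tilde\Phi\to\pi_1(W\but L)$, with the $x_i$ going to meridians.

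Join the base point to $s$ points of $O$ by arcs which determine the meridians $\psi(x_1),\dots,\psi(x_s)$.
A regular neighborhood $B$ of the resulting tree is a ball meeting $L$ in $s$ standard disks $D_1,\dots,D_s\subset O$.
The group $\pi_1(\partial B\but L)=\pi_1(B\but L)$ is free on $x_1,\dots,x_s$, and removing $\Int B$ from $W\but L$ does not change its
fundamental group.

For each pair $(i,k)$ take a loop $c_{ik}$ in $\partial B\but L$ representing $\rho_k$.
These loops bound generically immersed disks in $W\but(L\cup\Int B)$.
Push all double points off the boundaries of the disks. This changes the loops only by homotopies in $\partial B\but L$, and makes
the disks embedded and disjoint.
Extend each disk slightly into $B$ and thicken it to a thin $3$-ball $E_{ik}$.
The sphere $\partial E_{ik}$ meets $B$ in an annulus running along $c_{ik}$.
The meridians of this annulus along its core sweep out a torus in $\Int B$. So the meridian $z_{ik}$ of $\partial E_{ik}$, suitably based,
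commutes with $\rho_k$.

Now tube $\partial E_{ik}$ to $L$ along an arc in $\partial B$ from the annulus to $\partial D_i$, so that the tube meets $B$ in a band.
The arcs can be taken disjoint, with interiors missing $L$ and all the $3$-balls, and in any prescribed homotopy classes in $\partial B\but L$.
Choose these classes so that the band identifies $z_{ik}^{\pm1}$ with $x_i$, and let $L'$ be the resulting surface.
Then all the relations $[x_i,\rho_k]=1$ hold in $\pi_1(\Int B\but L')$.

The surface $L'$ is obtained from $L$ by pushing small disks in $O$ across disjoint $3$-balls.
So an ambient isotopy takes $L'$ back to $L$, keeping $L\but O$ and the loops $x_i$ fixed. The image of $B$ under this isotopy is the required ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $F$ have rank two and let $G=F^\sharp$. By Lemma \ref{free}, $G$ is knot-free.

First we realize $G$ by a link, in the standard way (compare \cite{Si}).
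Choose a finite presentation of $G$ with relators $\rho_k$ and with generators $g_1=\mu_1$, $g_2=\mu_2$, $g_3,\dots,g_s$ that are all meridians.
For $j\ge3$ write $g_j=v_jg_{i(j)}v_j^{-1}$ with $i(j)\in\{1,2\}$.
These relations, together with all the relations $g_j=\rho_kg_j\rho_k^{-1}$, define a central extension of $G$ with the same abelianization.
Since $H_2(G)=0$, this extension is $G$ itself.
Take the unlink of $s$ spheres in $S^4$ and attach an oriented $1$-handle for each of these conjugacy relations.
We get a two-component surface $L$ with marked group $G$.

Let $a\in A$ be nontrivial and let $h=a\cdot x_1ax_1^{-1}\in\Phi^\sharp$. Then $\phi(h)=h$, and $h$ is an element of infinite order in the
free product $P$ of Lemma \ref{sharp}(b).
Let $N\cong S^1\x D^3$ be a tubular neighborhood in $S^4\but L$ of a circle representing $h$.

Put $W_0=S^4$, and let $\iota_0\:\Phi^\sharp\to G$ be the inclusion.
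Suppose that we have an open set $W_j\supset N$ and a homomorphism $\iota_j\:\Phi^\sharp\to\pi_1(W_j\but L)$ which sends the $x_i$ to
meridians and $h$ to the free homotopy class of the core of $N$.
Then $\iota_j\phi$ sends all the $x_i$ to meridians of a single component of $L\cap W_j$.
Lemma \ref{engulf} gives a ball $B_{j+1}\subset W_j$, with interior $W_{j+1}$, and a lift $\iota_{j+1}$ of $\iota_j\phi$.
We may assume that $B_{j+1}\cap L$ has diameter less than $2^{-j}$.
Since $\phi(h)=h$, a circle in $W_{j+1}\but L$ representing $\iota_{j+1}(h)$ is homotopic in $W_j\but L$ to the core of $N$.
Homotopic circles in a $4$-manifold are ambient isotopic. So after an ambient isotopy supported in $W_j\but L$, we may assume that
$N\subset W_{j+1}$ and that the core of $N$ represents $\iota_{j+1}(h)$.

Thus we obtain a cellular set $C=\bigcap B_j$ which contains $N$ and meets $L$ in one point.

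Let $p\ge7$ be a prime. The $2$-twist spin of the $(2,p)$-torus knot is a $2$-knot with group $K_p=\Z/p\rtimes\Z$ \cite{Ze}.
Identify $S^4\but\Int N\cong D^2\x S^2$ with a tubular neighborhood of this $2$-knot, preserving orientation, and let $L_p$ be the image of $L$.
The identification restricts to a homeomorphism of $S^4\but C$ onto the complement of a compact set.
By Lemma \ref{shrink}, $L_p$ is isotopic to $L$.

The group of $L_p$ is $G_p=G*_{\langle h\rangle}K_p$, where $h$ is identified with a meridian of the $2$-knot. We check that $G_p$ is knot-free.
Let $H\subset G_p$ be normally generated by a meridian $\mu$ of $L_p$; we may assume that $\mu\in F$.
Abelianizing $K_p$ gives a retraction $G_p\to G$, and this retraction maps $H$ onto $\langle\mu\rangle$.
On the other hand, it maps each conjugate of $\langle h\rangle$ injectively into $P$.
So $H$ acts on the Bass--Serre tree of $G_p$ with trivial edge stabilizers. By Lemma \ref{tree}, $H\subset G$, and so $H=\langle\mu\rangle$.

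Hence $\kappa G_p=G_p$. Every element of finite order in $G_p$ is conjugate into $A$ or into $\Z/p$.
So the groups $G_p$ are pairwise non-isomorphic, and Theorem \ref{PL} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{proofC}

Let $T=T_1\cup\dots\cup T_m$ be the track of an isotopy $L_t$. For a closed interval $J\subset I$, possibly a point, let $X_J=(S^d\x J)\but T$.
Linking numbers with the $T_i$ are defined by Alexander duality, so $k_\omega$ is defined on $X_J$.
We will complete the twisted chain complex of $X_J$ near each $T_i$, using a different absolute value for each $i$.

\begin{proof}[Step I (the completed complex)]
We may assume that $k$ is generated by the $\omega_i$.
By hypothesis, either $\omega_i=1$ or $(\omega_i-1)^{-1}$ is not integral over $\Z$.
So $k$ has a non-archimedean absolute value $|\cdot|_i$ with $\lambda_i=|\omega_i-1|_i<1$. (If $\omega_i=1$, take the trivial one.)
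Let $k_i$ be the completion, and let $\K$ be a field which is a quotient of $k_1\otimes_k\dots\otimes_kk_m$.

Choose disjoint compact neighborhoods $N_i$ of the sets $T_i\cap(S^d\x J)$ in $S^d\x J$.
On $N_i\but T_i$ we have $k_\omega\otimes k_i=E_i\otimes M_i$. Here $M_i$ has monodromy $\omega_i$ around $T_i$, and $E_i$ accounts for the
other components and is defined on all of $N_i$.
Since $|\omega_i|_i=1$, the system $M_i$ has a norm invariant under parallel transport. Give $E_i$ any continuous norm.

Triangulate $X_J$ so that the diameters of the simplices tend to zero. Then all but finitely many simplices lie in $\bigcup N_i$.
The coefficient of a simplex is a flat section over it, which we measure by the maximum of its norm.
Let $\hat C^i$ be the complex of possibly infinite chains of simplices in $N_i$, over $k_i$, with coefficients tending to zero.
It is complete in the maximum norm.
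Let $D(X_J)$ be the direct sum of the spaces $\hat C^i\otimes_{k_i}\K$ and the $\K$-span of the finitely many remaining simplices, with the twisted
boundary operator. This complex does not depend on the choice of the $N_i$ or of the norms.

Suppose that an operator takes each simplex to an integer combination of simplices, with coefficients transported along paths of
uniformly small diameter. By the ultrametric inequality it is bounded, and so it extends to the completions.
This applies, apart from finitely many simplices, to the chain equivalences and homotopies of a subdivision.
So $H_*(D(X_J))$ does not depend on the triangulation.
If $L_t$ is PL, it also applies to the deformation retraction of $X_t$ onto the exterior of a thin regular neighborhood of $L_t$.
In this case, therefore, $H_*(D(X_t))=H_*(X_t;k_\omega)\otimes_k\K$.
\end{proof}

It remains to show that the dimension of $H_q(D(X_t))$ is locally constant in $t$.
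Fix $t_0$, and let $J$ be a short interval with endpoints $s$ and $s'$, one of which (either one) is $t_0$.
We will show that the relative complex $D(X_J,X_s)$ is acyclic. Let $\delta>0$ be such that each point of the link moves less than $\delta$ during $J$.
We can make $\delta$ as small as we like by shortening $J$.

\begin{proof}[Step II (local acyclicity over $\Z$)]
For an open set $O\subset S^d$, let $O^\delta$ be its open $\delta$-neighborhood, and put
\[\mathcal H_q(O)=H_q\big((O\x J)\but T,\ (O\x\{s\})\but T;\ \Z\big).\]
We claim that $\mathcal H_q(O)\to\mathcal H_q(O^{2\delta})$ is zero.
By Alexander--Lefschetz duality, $\mathcal H_q(O)$ is the compactly supported \v Cech cohomology of $T\cap\big(O\x(J\but\{s'\})\big)$ in degree $d-q$.
The map in question is extension by zero.
It factors through the compactly supported cohomology of the intermediate open set $L_{t_0}^{-1}(O^\delta)\x(J\but\{s'\})$ of the track.
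This set is a product with a half-open interval, so that cohomology vanishes.
\end{proof}

\begin{proof}[Step III (perturbation)]
Take $N_i=W_i\x J$, where the $W_i$ are fixed disjoint compact PL neighborhoods of the components of $L_{t_0}$.
Then $E_i$ is pulled back from $W_i$, and we pull back its norm as well.
Triangulate $X_J$ with mesh less than $\delta$ so that $X_s$ and the sets $N_i\but T_i$ are subcomplexes.
The part of $X_J$ outside the $N_i$ is a product with $J$. So it suffices to show that the completed complex $\hat C$ of the pair
$\big(N_i\but T_i,\ N_i\cap X_s\big)$ is acyclic for each $i$.

Choose a lift of each simplex to the infinite cyclic cover defined by the linking number with $T_i$.
This identifies $\hat C$, as a normed space, with the completed relative chains with coefficients in $E_i$.
Let $\partial_0$ be the boundary operator of the latter.
The matrix entries of $\partial$ are those of $\partial_0$ multiplied by powers of $\omega_i$. Hence $\|\partial-\partial_0\|\le\lambda_i$.

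Choose $c>1$ with $c\lambda_i<1$. There is an $\eps>0$, independent of $J$, such that over any subset of $W_i$ of diameter less than $\eps$ the
fibers of $E_i$ are consistently identified by transport along short paths, and these identifications change norms by a factor of at most $c$.

By Step II and induction on dimension, the ordinary integral chain complex of the pair has a contraction $h$ with the following property.
For each simplex $\sigma$, the projection to $W_i$ of $\sigma$ together with the support of $h(\sigma)$ has diameter at most $b\delta$, where
$b$ depends only on $d$. (Near $\partial W_i$ the pair is a product, so the relative cycles there bound for trivial reasons.)
If $b\delta<\eps$, then $h$ defines an operator on $\hat C$ with $\partial_0h+h\partial_0=1$ and $\|h\|\le c$.

Consequently $\|\partial h+h\partial-1\|\le c\lambda_i<1$. Since $\hat C$ is complete, the null-homotopic chain map $\partial h+h\partial$ is invertible.
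So $\hat C$ is acyclic.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{proofD}

In this section all links are PL links of $m$ circles in $S^3$, and string links have $m$ components.
Recall that $C_s$-equivalence is generated by surgeries along simple tree claspers with $s+1$ leaves \cite{Ha}.
For self $C_s$-equivalence, all leaves of each clasper must lie on one component. We use three known facts.
\begin{enumerate}
\item Surgery along a simple tree clasper with at least $j+1$ leaves on one component is a self $C_j$-equivalence \cite[Proposition 3.1]{FY}.
\item Invariants of colored type $k$ are preserved by self $C_{k+1}$-equivalence (see \cite[\S5]{Me}).
\item The $C_s$-equivalence classes of string links form a finitely generated nilpotent group $G_s$ \cite[Theorem 5.4]{Ha}.
\end{enumerate}

Let $s=m(k+1)$. A clasper with $s+1$ leaves has at least $k+2$ of them on one component.
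So by (1) and (2), \emph{every invariant of colored type $k$ is preserved by $C_s$-equivalence}.
Both facts are proved within a neighborhood of the clasper, so this holds for string links as well as for links.

\begin{proof}[Proof of Theorem \ref{D}]
By (1), $C_s$-equivalence implies link homotopy. Let $H\subset G_s$ be the subgroup of classes of link homotopically trivial string links.
By (3), $H$ is finitely generated.

Fix a string link $\sigma$ whose closure lies in the given link homotopy class.
Every link in this class is the closure of a string link that is link homotopic to $\sigma$ (compare \cite{HL}).
Indeed, the ball containing the closing arcs can be carried along by ambient isotopies, and each crossing change can be performed outside it.
Hence every link in the class is $C_s$-equivalent to the closure of $\sigma h$ for some $h\in H$.

An invariant $v$ of colored type $k$ is therefore determined by the homomorphism $\bar v\:\Z H\to\Z$ which sends $h$ to the value of $v$ on the
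closure of $\sigma h$.
For $h\in H$, a generic link homotopy to the trivial string link expresses $h-1$ as a signed sum of singular string links with one
self-intersection each. So a product $(h_1-1)\cdots(h_{k+1}-1)$ is a signed sum of singular string links with $k+1$ self-intersections, and
$\bar v$ vanishes on it.
Thus $\bar v$ factors through the quotient of $\Z H$ by the $(k+1)$st power of its augmentation ideal.
Since $H$ is finitely generated, this quotient is a finitely generated abelian group, and so is its dual.
\end{proof}

\begin{corollary}\label{colored}
For all $m$ and $k$ there is an $l$ with the following property.
If two string links are not separated by PL isotopy invariants of type $l$, then they are not separated by PL isotopy invariants of colored type $k$.
\end{corollary}

\begin{proof}
It is shown in \cite[\S5]{Me} that if $l$ is large enough in terms of $m$ and $s$, then such string links become $C_s$-equivalent after
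insertion of suitable local knots. Take $s=m(k+1)$.
\end{proof}

In particular, the last implication in the final theorem of \cite[\S1.3]{Me}, from colored to ordinary finite type invariants of string links,
can be reversed.

\end{document}
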